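\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts}

\def\la{\langle}
\def\ra{\rangle}
\def\Z{\mathbf Z}
\def\0{\bar 0}
\def\1{\bar 1}
\def\f{\varphi}
\def\prf{{\it Proof.\ }}
\def\ctd{\hfill$\Box$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Simple commutative power-associative\\ nilalgebras and nil superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over every field of characteristic $5$ we construct simple finite dimensional commutative power-associative nil superalgebras, a simple locally finite commutative power-associative nilalgebra, and a nonsolvable two-generated commutative power-associative nilalgebra. All of them have nilindex $5$. Thus Albert's problem has a negative answer in each of these three classes. The problem for finite dimensional algebras is not settled.
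\end{abstract}

\section{Introduction}
\hspace{\parindent}
The ground field $F$ has characteristic different from $2$. We say so explicitly whenever we need characteristic $5$.

An algebra is {\em power-associative} if each of its elements generates an associative subalgebra. It is a {\em nilalgebra} if all its elements are nilpotent, and it has {\em nilindex} $n$ if $n$ is the least number for which $x^n=0$ is an identity.

\smallskip
{\bf Example 1.} Jordan algebras are commutative and power-associative. Conversely, by the work of A.\,Albert \cite{Alb2} and L.\,Kokoris \cite{Kok2}, in characteristic zero a simple finite dimensional commutative power-associative algebra is either a Jordan algebra or a nilalgebra.

\smallskip
To complete this classification one has to know whether the second possibility occurs. Albert \cite{Alb1} expected all finite dimensional commutative power-associative nilalgebras to be nilpotent. This turned out to be false.

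\smallskip
{\bf Example 2.} The commutative algebra of D.\,Suttles \cite{Sut} has a basis $e_1,\ldots,e_5$ and nonzero products
\[
e_1e_2=e_2e_4=-e_1e_5=e_3,\qquad e_1e_3=e_4,\qquad e_2e_3=e_5 .
\]
It is a power-associative nilalgebra which is solvable and not nilpotent.

\smallskip
The corrected question is known as {\em Albert's problem}. It is Problem 1.1 of the Dniester Notebook \cite{Dn}.

\begin{conj}\label{conj}
Every finite dimensional commutative power-associative nilalgebra over $F$ is solvable. Equivalently, no such algebra is simple.
\end{conj}

Under various restrictions on the characteristic, the Conjecture has been proved in small dimensions and when the nilindex is close to the dimension, see \cite{GM,CHJP} and the references in \cite{Um}. U.\,Umirbaev \cite{Um} related it to the homogeneous dependence problem for polynomial maps.

In Jordan theory the absence of simple nil objects goes well beyond finite dimensional algebras:
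\begin{itemize}
\item[I)] every superalgebra in the lists of simple finite dimensional Jordan superalgebras \cite{Kac,MarZel,RZ} contains a nonzero idempotent;
\item[II)] a Jordan nilalgebra of bounded index is never simple;
\item[III)] a finitely generated Jordan nilalgebra of bounded index is nilpotent.
\end{itemize}
Assertion III is a theorem of E.\,Zelmanov \cite{Zel}, and II follows from it. The bound on the index in II cannot be dropped, because of the simple associative nilalgebras of A.\,Smoktunowicz \cite{Sm}. Theorems on nilalgebras are also what controls the radical of the even part in the recent work of I.\,Shestakov and E.\,Zelmanov \cite{ShZ} on simple unital Jordan superalgebras of arbitrary dimension.

It is natural to ask whether these facts need the Jordan identity, or only commutativity and power-associativity. Each of I and II for power-associative algebras would imply the Conjecture. So would III, with nilpotency replaced by solvability. We show that in characteristic $5$ all three fail.

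\medskip
{\bf Main Theorem.} {\em Let $F$ be a field of characteristic $5$.
\begin{itemize}
\item[(1)] There exist simple finite dimensional commutative power-associative nil superalgebras of nilindex $5$ over $F$, one of them of dimension $5$. If $F$ is a finite field with $q$ elements, then the number of isomorphism classes of such superalgebras of dimension $9k+1$ is at least $q^{k^3-k-(9k+1)^2}$.
\item[(2)] There exists a simple commutative power-associative nilalgebra of nilindex $5$ over $F$ in which every finite subset generates a finite dimensional subalgebra. It carries a nondegenerate associative symmetric bilinear form.
\item[(3)] There exists a two-generated commutative power-associative nilalgebra of nilindex $5$ over $F$ which is not solvable. It is graded by the positive integers, and all its homogeneous components have dimension at most $2$.
\end{itemize}}

The number of all algebras of dimension $d$ over a field with $q$ elements is at most $q^{d^3}$. So the exponent in (1) has the largest possible order of growth, and no short list like the one for Jordan superalgebras can exist.

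\smallskip
{\bf Example 3.} The $5$-dimensional superalgebra in (1) has even part $Fa+Fb$ and odd part $Fv+Fx+Fy$. Up to supercommutativity, its nonzero products are
\[
av=x,\quad xv=a,\quad bv=y,\quad yv=-b,\quad ay=v,\quad bx=-v .
\]

All the examples come from the following criterion.

\medskip
{\bf Main Proposition.} {\em Let $A=T\oplus M$ be a commutative algebra over a field of characteristic $5$. Suppose that $T^2=(0)$, $MT\subseteq M$, $M^2\subseteq T$, and that
\[
(mt)t=0,\qquad (mt)m=0
\]
for all $t\in T$, $m\in M$. Then $A$ and all its scalar extensions are power-associative and satisfy $x^5=0$.}

\medskip
Our results fall short of deciding the Conjecture itself: a finite dimensional algebra covered by the Main Proposition is solvable (Remark \ref{rem2}). The construction is also confined to characteristic $5$ (Remark \ref{rem1}). This prime has long been known to be exceptional for power-associativity, see \cite{Kok1} and \cite[Chapter V]{Sch}.

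Several ideas used below have earlier sources. The use of small superalgebras to produce counterexamples is due to Shestakov \cite{Sh}. A simple nilalgebra of bounded index was found in the right alternative variety by I.\,Mikheev \cite{Mi}. The operators in Section 5 are the usual fermionic creation and annihilation operators, and the cubic form of the resulting algebra is an isotropic relative of the cubic forms that V.\,Tkachev \cite{Tk} attached to Clifford systems. The algebra of Section 6 resembles the slowly growing nil Lie and Jordan (super)algebras of \cite{ShZnil,PSh}.

\section{Definitions and notation}
\hspace{\parindent}
In a commutative algebra $A$ we put $x^1=x$ and $x^{n+1}=x^nx$. The {\em derived series} is $A^{(0)}=A$, $A^{(k+1)}=A^{(k)}A^{(k)}$. It is descending, and $A$ is {\em solvable} if it reaches $(0)$.

For a set $X\subseteq\Z$ let $G_X$ be the unital Grassmann algebra with generators $e_i$, $i\in X$. It has the basis $e_I=e_{i_1}\cdots e_{i_k}$, where $I=\{i_1<\cdots<i_k\}$ runs over the finite subsets of $X$. In particular, $e_\emptyset$ is its identity element.

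Let $G=G_{\0}+G_{\1}$ be the Grassmann algebra with generators $e_1,e_2,\ldots$. The {\em Grassmann envelope} of a superalgebra $S=S_{\0}+S_{\1}$ is
\[
G(S)=S_{\0}\otimes G_{\0}+S_{\1}\otimes G_{\1},\qquad (a\otimes g)(b\otimes h)=ab\otimes gh .
\]
We say that $S$ is commutative, power-associative, or nil of index $n$, if $G(S)$ has that property. Commutativity of $S$ means that even elements commute with all elements and odd elements anticommute with each other. The superalgebra $S$ is {\em simple} if $S^2\neq(0)$ and its only graded ideals are $(0)$ and $S$.

We call a commutative algebra $A$ an {\em algebra of Grassmann type} if it has a vector space decomposition $A=T\oplus M$ with
\begin{equation}\label{gr}
T^2=(0),\qquad MT\subseteq M,\qquad M^2\subseteq T,
\end{equation}
such that for all $t,t'\in T$ and $m,m'\in M$
\begin{eqnarray}
(mt)t'&=&-(mt')t,\label{id1}\\
(mt)m'&=&-(m't)m.\label{id2}
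\end{eqnarray}
Since $char\,F\neq2$, the identities \eqref{id1} and \eqref{id2} are equivalent to
\begin{equation}\label{id3}
(mt)t=0,\qquad (mt)m=0 .
\end{equation}
Thus the Main Proposition concerns exactly the algebras of Grassmann type. The identities \eqref{id1} and \eqref{id2} are multilinear. So it is enough to check them on spanning sets, and they are inherited by scalar extensions.

\section{The structure of one-generated subalgebras}
\hspace{\parindent}
Let $A=T\oplus M$ be an algebra of Grassmann type. Fix $t\in T$, $m\in M$ and put
\[
s=m^2,\qquad a=mt,\qquad b=ms,\qquad c=(ms)t .
\]
Then $s\in T$ and $a,b,c\in M$.

\begin{lem}\label{lem3.1}
We have
\[
mm=s,\quad mt=a,\quad ms=b,\quad bt=c,\quad as=-c .
\]
Up to the order of the factors, all other products of two of the elements $t,s,m,a,b,c$ are zero.
\end{lem}
\prf
The first four equalities are definitions, and the fifth is \eqref{id1}. The products $tt$, $ts$, $ss$ vanish by \eqref{gr}. The first identity in \eqref{id3} gives
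\[
at=(mt)t=0,\quad bs=(ms)s=0,\quad ct=(bt)t=0,\quad cs=-(as)s=0 .
\]
This accounts for all products with a factor in $T$.

The second identity in \eqref{id3} gives $am=bm=0$. By \eqref{id2}, for every $n\in M$
\begin{equation}\label{move}
an=-(nt)m,\qquad bn=-(ns)m,\qquad cn=-(nt)b .
\end{equation}
Together with $at=bs=ct=cs=0$ this yields
\[
aa=ac=bb=bc=cc=0 .
\]
It remains to consider $ab$ and $cm$. The first two equalities in \eqref{move} give
\[
ab=-(bt)m=-cm,\qquad ba=-(as)m=cm .
\]
Since $A$ is commutative and $char\,F\neq 2$, we get $ab=cm=0$.
\ctd

\medskip
{\bf Proof of the Main Proposition.}
Let $x=t+m$ be an arbitrary element of $A$. Lemma \ref{lem3.1} gives
\begin{equation}\label{powers}
x^2=s+2a,\qquad x^3=b,\qquad x^4=c,\qquad x^5=0 .
\end{equation}
By the same lemma, $b$ annihilates $s,a,b$, and $c$ annihilates all six elements. Hence $x^ix^j=0$ whenever $i+j\geq5$. Finally,
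\begin{equation}\label{four}
x^2x^2=ss+4as+4aa=-4c=-4x^4 .
\end{equation}
In characteristic $5$ the right hand side equals $x^4$. Therefore $x^ix^j=x^{i+j}$ for all $i,j\geq1$, and the span of the powers of $x$ is an associative subalgebra. The same argument applies to every scalar extension of $A$.
\ctd

\begin{cor}\label{cor3.2}
In characteristic $5$, an algebra of Grassmann type has nilindex $5$ if and only if $(m\,m^2)t\neq0$ for some $m\in M$, $t\in T$.
\end{cor}
\prf
This is immediate from \eqref{powers}.
\ctd

\begin{remark}\label{rem1}
The equalities \eqref{powers} and \eqref{four} hold in every characteristic $\neq2$. So every element of an algebra of Grassmann type generates a nilpotent subalgebra of dimension at most $4$. The proofs of simplicity and nonsolvability below do not use characteristic $5$ either. However, our examples contain elements with $x^4\neq0$, so by \eqref{four} they are power-associative only in characteristic $5$.
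\end{remark}

\begin{remark}\label{rem2}
An algebra of Grassmann type with $\dim_FT=n<\infty$ is solvable. Indeed, put $M_0=M$, $M_{k+1}=M_kT$. By induction $A^{(k)}\subseteq T+M_k$, and $M_{n+1}=(0)$ by \eqref{id1}. Hence $A^{(n+2)}\subseteq T^2=(0)$.
\end{remark}

\section{The case of superalgebras}
\hspace{\parindent}
Let $U\neq(0)$ be a finite dimensional vector space. Let $\rho_0=Id$, $\rho_1,\ldots,\rho_r$, $r\geq0$, be linearly independent commuting operators on $U$, with $\rho_1,\ldots,\rho_r$ nilpotent. For $\f\in U^*$ we write $\f\rho_i$ for the composition.

Let $V$ be a space with basis $v_0,\ldots,v_r$. For $w=\sum_i\lambda_iv_i\in V$ put $\rho(w)=\sum_i\lambda_i\rho_i$, and for $u\in U$, $\f\in U^*$ put
\[
[u,\f]=\sum_{j=0}^r\f(\rho_ju)\,v_j\in V .
\]
Since the operators commute,
\begin{equation}\label{bal}
[\rho_iu,\f]=[u,\f\rho_i].
\end{equation}
If $\f(u)=1$, then $\rho([u,\f])$ is the sum of $Id$ and a nilpotent operator. Hence
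\begin{equation}\label{inv}
\f(u)=1\ \Longrightarrow\ \rho([u,\f])\hbox{ is invertible}.
\end{equation}

Let $\overline U$ and $\overline{U^*}$ be copies of $U$ and $U^*$. Define the superalgebra $S=S(\rho_0,\ldots,\rho_r)$ by
\[
S_{\0}=U\oplus U^*,\qquad S_{\1}=V\oplus\overline U\oplus\overline{U^*},
\]
with the multiplication
\begin{equation}\label{table}
\begin{array}{lll}
u\cdot v_i=\overline{\rho_iu},\quad&\bar u\cdot v_i=\rho_iu,\quad&u\cdot\bar\f=[u,\f],\\[1mm]
\f\cdot v_i=\overline{\f\rho_i},\quad&\bar\f\cdot v_i=-\f\rho_i,\quad&\f\cdot\bar u=-[u,\f].
\end{array}
\end{equation}
The products in the opposite order are determined by supercommutativity. All remaining products of the five summands are zero. For $\dim U=1$ and $r=0$ we obtain Example 3.

\begin{lem}\label{lem4.1}
The envelope $G(S)$ is an algebra of Grassmann type, and $(m\,m^2)t\neq0$ for suitable $m\in M$, $t\in T$.
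\end{lem}
\prf
Put
\[
T=V\otimes G_{\1},\qquad M=(U\oplus U^*)\otimes G_{\0}+(\overline U\oplus\overline{U^*})\otimes G_{\1}.
\]
The inclusions \eqref{gr} are clear from \eqref{table}. Let $t=v_i\otimes\xi$ and $t'=v_j\otimes\xi'$, where $\xi,\xi'\in G_{\1}$.

For $m=z\otimes g$ we have $(mt)t'=(zv_i)v_j\otimes g\xi\xi'$. For $z=u,\ \bar u,\ \f,\ \bar\f$ the element $(zv_i)v_j$ equals, respectively,
\[
\rho_j\rho_iu,\qquad\overline{\rho_j\rho_iu},\qquad-\f\rho_i\rho_j,\qquad-\overline{\f\rho_i\rho_j}.
\]
These expressions are symmetric in $i,j$, while $\xi\xi'=-\xi'\xi$. This proves \eqref{id1}.

Now consider \eqref{id2} for $m=z\otimes g$, $m'=z'\otimes g'$, where each of $z,z'$ lies in one of the four summands. By \eqref{table} both sides vanish except, up to interchanging $m$ and $m'$, in the following two cases.

Let $m=u\otimes\alpha$, $m'=\f\otimes\beta$ with $\alpha,\beta\in G_{\0}$. Then
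\[
(mt)m'=-[\rho_iu,\f]\otimes\alpha\xi\beta,\qquad (m't)m=[u,\f\rho_i]\otimes\beta\xi\alpha .
\]
The sum of these elements is zero by \eqref{bal}.

Let $m=\bar u\otimes\eta$, $m'=\bar\f\otimes\zeta$ with $\eta,\zeta\in G_{\1}$. Then
\[
(mt)m'=[\rho_iu,\f]\otimes\eta\xi\zeta,\qquad (m't)m=[u,\f\rho_i]\otimes\zeta\xi\eta .
\]
The sum is again zero, because $\zeta\xi\eta=-\eta\xi\zeta$. This proves \eqref{id2}.

Finally, choose $u,\f$ with $\f(u)=1$, and put $w=[u,\f]$, $m=u\otimes1+\bar\f\otimes e_1$, $t=v_0\otimes e_2$. Then
\[
m^2=2w\otimes e_1,\qquad m\,m^2=2\,\overline{\rho(w)u}\otimes e_1,\qquad (m\,m^2)t=2\rho(w)u\otimes e_1e_2 .
\]
The last element is nonzero by \eqref{inv}.
\ctd

\begin{lem}\label{lem4.2}
The superalgebra $S$ is simple.
\end{lem}
\prf
Clearly $S^2\neq(0)$. Let $K$ be a nonzero graded ideal.

First we show that $K$ contains a nonzero even element. Suppose that $0\neq w+\bar u+\bar\f\in K$ with $w\in V$. Multiplying by $v_0$ we get $u-\f\in K$. If this element is zero, then $0\neq w\in K$. In that case $\rho(w)\neq0$, and for a suitable $u'\in U$ the element $(u'w)v_0=\rho(w)u'$ of $K$ is nonzero.

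Let $0\neq u+\f\in K$. Then $((u+\f)v_0)v_0=u-\f\in K$, so $u$ and $\f$ both lie in $K$. Thus $K$ contains a nonzero element of $U$ or of $U^*$. By the last column of \eqref{table}, $K$ contains an element $w=[u_1,\f_1]$ with $\f_1(u_1)=1$. By \eqref{inv},
\[
K\supseteq \overline Uw+Uw+\overline{U^*}w+U^*w=U+\overline U+U^*+\overline{U^*}.
\]
Hence $K$ contains all elements $[u,\f]$. They span $V$: if a linear function $v_j\mapsto\lambda_j$ vanishes on all of them, then $\sum_j\lambda_j\rho_j=0$, so all $\lambda_j$ are zero. Therefore $K=S$.
\ctd

\begin{lem}\label{lem4.3}
Let $F$ be a finite field with $q$ elements and let $k\geq1$. The superalgebras $S(\rho_0,\ldots,\rho_r)$ of dimension $9k+1$ represent at least $q^{k^3-k-(9k+1)^2}$ isomorphism classes.
\end{lem}
\prf
Take $U=F^{2k}$, $r=k$ and
\[
\rho_j=\left(\begin{array}{cc}0&X_j\\0&0\end{array}\right),\qquad1\leq j\leq k,
\]
where $X_1,\ldots,X_k$ are linearly independent $k\times k$ matrices. All products of these $k$ operators are zero, so our assumptions hold. The dimension of $S$ is $4\cdot2k+(k+1)=9k+1$.

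The number of tuples $(X_1,\ldots,X_k)$ is
\[
\prod_{j=0}^{k-1}(q^{k^2}-q^j)\geq q^{k(k^2-1)} .
\]
Different tuples give different multiplications on the same vector space. The multiplications isomorphic to a given one lie in a single orbit of $GL_{9k+1}(F)$, so there are at most $q^{(9k+1)^2}$ of them.
\ctd

\section{The case of locally finite algebras}
\hspace{\parindent}
Let $E=G_{\Z}$. Equip $E$ with the symmetric bilinear form $(\,,)$ for which the monomials $e_I$ are orthonormal. Let $\ell_i$ be the operator of left multiplication by $e_i$. Define $\partial_i$ by
\[
\partial_i(e_I)=0,\qquad\partial_i(e_ie_I)=e_I\qquad\hbox{for } i\notin I .
\]
The operators $\ell_i$ and $\partial_i$ are adjoint to each other, and
\[
\ell_i\ell_j+\ell_j\ell_i=0,\qquad\partial_i\partial_j+\partial_j\partial_i=0,\qquad\ell_i\partial_j+\partial_j\ell_i=\delta_{ij}.
\]
Put
\[
\psi_i=\left\{\begin{array}{ll}\ell_i,&i\geq0,\\ \partial_i,&i<0,\end{array}\right.
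\qquad\quad
\psi_i^*=\left\{\begin{array}{ll}\partial_i,&i\geq0,\\ \ell_i,&i<0.\end{array}\right.
\]
Then $\psi_i^*$ is adjoint to $\psi_i$, and for all $i,j\in\Z$
\begin{equation}\label{anti}
\psi_i\psi_j+\psi_j\psi_i=0,\qquad\psi_i^*\psi_j^*+\psi_j^*\psi_i^*=0 .
\end{equation}

Let $T$ be a space with basis $t_i$, $i\in\Z$, and let $\overline E$ be a copy of $E$. On the space
\[
A=T\oplus E\oplus\overline E
\]
define a commutative product by $T\cdot T=E\cdot E=\overline E\cdot\overline E=(0)$ and
\begin{equation}\label{tableA}
a\cdot t_i=\psi_ia,\qquad\bar b\cdot t_i=\overline{\psi_i^*b},\qquad a\cdot\bar b=\sum_{i\in\Z}(\psi_ia,b)\,t_i
\end{equation}
for $a,b\in E$. In this and the next section a dot denotes the new product, while juxtaposition denotes the product of the Grassmann algebra.

The scalar $(\psi_ie_I,e_J)$ can be nonzero only if the symmetric difference of $I$ and $J$ is $\{i\}$. Hence the sum in \eqref{tableA} is finite. For the same reason, for every finite set $X\subset\Z$ the subspace
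\[
A_X=\sum_{i\in X}Ft_i+G_X+\overline{G_X}
\]
is a subalgebra. It has dimension $|X|+2^{|X|+1}$. Every finite subset of $A$ lies in some $A_X$, so $A$ is locally finite.

\begin{lem}\label{lem5.1}
The algebra $A$ is of Grassmann type with $M=E\oplus\overline E$, and $(m\cdot m^2)\cdot t\neq0$ for suitable $m\in M$, $t\in T$.
\end{lem}
\prf
The inclusions \eqref{gr} are clear, and \eqref{id1} follows from \eqref{anti}.

Both sides of \eqref{id2} vanish when $m,m'$ both lie in $E$ or both lie in $\overline E$. In the remaining case, by \eqref{anti},
\begin{eqnarray*}
(a\cdot t_j)\cdot\bar b+(\bar b\cdot t_j)\cdot a&=&\sum_i\bigl((\psi_i\psi_ja,b)+(\psi_ia,\psi_j^*b)\bigr)\,t_i\\
&=&\sum_i\bigl((\psi_i\psi_j+\psi_j\psi_i)a,b\bigr)\,t_i=0 .
\end{eqnarray*}

For $m=e_\emptyset+\overline{e_0}$ we have
\[
m^2=2t_0,\qquad m\cdot m^2=2e_0+2\,\overline{e_\emptyset},\qquad (m\cdot m^2)\cdot t_1=2e_1e_0\neq0 .
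\]
\ctd

\begin{lem}\label{lem5.2}
The algebra $A$ is simple.
\end{lem}
\prf
Let $K$ be a nonzero ideal. We proceed in three steps.

1. {\em The ideal $K$ contains a nonzero element of $E$ or of $\overline E$.} Let $0\neq z=t+a+\bar b\in K$, and choose a finite set $X$ with $z\in A_X$. Take $j\geq0$ and $k<0$ outside $X$. Then
\[
z\cdot t_j=e_ja,\qquad z\cdot t_k=\overline{e_kb}.
\]
One of these elements is nonzero unless $a=b=0$. In that case $z=\sum_i\lambda_it_i$, and one of the elements
\[
z\cdot e_\emptyset=\sum_{i\geq0}\lambda_ie_i,\qquad z\cdot\overline{e_\emptyset}=\sum_{i<0}\lambda_i\overline{e_i}
\]
is nonzero.

2. {\em The ideal $K$ contains $e_\emptyset$ or $\overline{e_\emptyset}$.} By step 1 there are a finite set $X$ and elements $a,b\in G_X$ such that $(a,b)=1$ and one of $a$, $\bar b$ lies in $K$. Take $j\geq0$ and $k<0$ outside $X$. For $i\neq j$ no monomial of $\psi_ia$ involves $e_j$. For $i\neq k$ every monomial of $\psi_i(e_ka)$ involves $e_k$. Therefore
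\[
a\cdot\overline{e_jb}=(e_ja,e_jb)\,t_j=t_j,\qquad (e_ka)\cdot\bar b=(a,b)\,t_k=t_k .
\]
So $K$ contains $t_j$ or $t_k$. It remains to note that $\overline{e_j}\cdot t_j=\overline{e_\emptyset}$ and $e_k\cdot t_k=e_\emptyset$.

3. {\em The ideal $K$ equals $A$.} Suppose that $e_\emptyset\in K$. Then $t_j=e_\emptyset\cdot\overline{e_j}\in K$ for all $j\geq0$. Given a finite set $I$, choose $j\geq0$ outside $I$. Then $\overline{e_I}=\overline{e_je_I}\cdot t_j\in K$. Thus $\overline E\subseteq K$, and in particular $\overline{e_\emptyset}\in K$.

Suppose that $\overline{e_\emptyset}\in K$. Then $t_k=e_k\cdot\overline{e_\emptyset}\in K$ for all $k<0$. Choosing $k<0$ outside $I$ we get $e_I=(e_ke_I)\cdot t_k\in K$. Thus $E\subseteq K$, and in particular $e_\emptyset\in K$.

By step 2 both conclusions hold. Hence $K$ contains $E$, $\overline E$ and all $t_i$.
\ctd

\begin{lem}\label{lem5.3}
The algebra $A$ has a nondegenerate symmetric bilinear form such that $\la x\cdot y,z\ra=\la x,y\cdot z\ra$ for all $x,y,z\in A$.
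\end{lem}
\prf
Put $\la t_i,t_j\ra=\delta_{ij}$ and $\la a,\bar b\ra=\la\bar b,a\ra=(a,b)$, and let all other pairs of summands be orthogonal. This form is symmetric and nondegenerate. Let each of $x,y,z$ lie in one of $T$, $E$, $\overline E$. Then $\la x\cdot y,z\ra=0$ unless they lie in three different summands. In that case \eqref{tableA} gives
\[
\la a\cdot t_i,\bar b\ra=\la\bar b\cdot t_i,a\ra=\la a\cdot\bar b,t_i\ra=(\psi_ia,b).
\]
So $\la x\cdot y,z\ra$ is symmetric in all three arguments.
\ctd

\section{The case of finitely generated algebras}
\hspace{\parindent}
Recall that $G$ is the Grassmann algebra with generators $e_1,e_2,\ldots$. Let $\sigma$ be its antiautomorphism with $e_i^\sigma=-e_i$. Now let $T$ be a space with basis $t_1,t_2,\ldots$. Define a linear map $f:G\rightarrow T$ by
\[
f(e_\emptyset)=t_1,\qquad f(e_1e_2\cdots e_n)=t_{n+1}\quad(n\geq1),
\]
and $f(e_I)=0$ for all other sets $I$. On the space
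\[
B=T\oplus G\oplus\overline G
\]
define a commutative product by $T\cdot T=G\cdot G=\overline G\cdot\overline G=(0)$ and
\[
a\cdot t_i=ae_i,\qquad\bar b\cdot t_i=\overline{be_i},\qquad a\cdot\bar b=f(ab^\sigma).
\]

\begin{lem}\label{lem6.1}
The algebra $B$ is of Grassmann type with $M=G\oplus\overline G$, and $(m\cdot m^2)\cdot t\neq0$ for suitable $m\in M$, $t\in T$.
\end{lem}
\prf
The inclusions \eqref{gr} are clear, and \eqref{id1} holds because the generators $e_i$ anticommute. The only nontrivial case of \eqref{id2} is
\[
(a\cdot t_i)\cdot\bar b+(\bar b\cdot t_i)\cdot a=f(ae_ib^\sigma)+f(a(be_i)^\sigma)=0,
\]
where we used $(be_i)^\sigma=-e_ib^\sigma$.

For $m=e_\emptyset+\overline{e_\emptyset}$ we have $m^2=2t_1$ and $(m\cdot m^2)\cdot t_2=2e_1e_2+2\,\overline{e_1e_2}\neq0$.
\ctd

\begin{lem}\label{lem6.2}
The algebra $B$ is generated by $e_\emptyset$ and $\overline{e_\emptyset}$, and it is not solvable.
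\end{lem}
\prf
Put $w_{-1}=e_\emptyset$, $w_0=\overline{e_\emptyset}$, and $w_n=w_{n-2}\cdot t_n$ for $n\geq1$. Thus $w_n=e_1e_3\cdots e_n$ for odd $n$ and $w_n=\overline{e_2e_4\cdots e_n}$ for even $n$. All these elements are nonzero. Together, $w_{n-1}$ and $w_n$ involve each of $e_1,\ldots,e_n$ exactly once. Hence
\begin{equation}\label{rec}
t_{n+1}=\pm\,w_{n-1}\cdot w_n,\qquad w_{n+1}=w_{n-1}\cdot t_{n+1}\qquad(n\geq0).
\end{equation}
By induction, the subalgebra generated by $w_{-1}$ and $w_0$ contains all $t_n$. Multiplying $w_{-1}$ and $w_0$ by these elements we obtain all $e_I$ and $\overline{e_I}$. So this subalgebra is $B$.

Suppose that $w_{n-1},w_n\in B^{(k)}$. By \eqref{rec}, $t_{n+1}\in B^{(k)}$ and so $w_{n+1}\in B^{(k+1)}$. Applying the same argument to the pair $w_n,w_{n+1}\in B^{(k)}$ we get $w_{n+2}\in B^{(k+1)}$. It follows that $w_{2k-1},w_{2k}\in B^{(k)}$ for all $k\geq0$. Therefore no term of the derived series is zero.
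\ctd

\begin{lem}\label{lem6.3}
The algebra $B$ has a grading $B=\bigoplus_{d\geq1}B_d$ with $\dim_FB_d\leq2$ for all $d$.
\end{lem}
\prf
Put
\[
\deg t_i=2^i,\qquad\deg e_I=\deg\overline{e_I}=1+\sum_{i\in I}2^i .
\]
Multiplication by $t_i$ raises degrees by $2^i$. The product $e_I\cdot\overline{e_J}$ is nonzero only if $I$ and $J$ are disjoint and $I\cup J=\{1,\ldots,n\}$ for some $n\geq0$. In that case it equals $\pm t_{n+1}$, and the degrees of the factors add up to $2+(2+\cdots+2^n)=2^{n+1}$. So we have a grading.

By uniqueness of binary expansions, $\dim_FB_d=2$ for odd $d$. For even $d$ the dimension is $1$ if $d$ is a power of $2$, and $0$ otherwise.
\ctd

\begin{cor}\label{cor6.4}
In characteristic $5$ there are two-generated finite dimensional commutative power-associative algebras with the identity $x^5=0$ and of arbitrarily large derived length.
\end{cor}
\prf
Factor $B$ by the ideal $\sum_{d>\deg w_{2k}}B_d$. The image of $w_{2k}\in B^{(k)}$ is nonzero.
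\ctd

\medskip
{\bf Proof of the Main Theorem.}
Let $char\,F=5$. By Lemmas \ref{lem4.1}, \ref{lem5.1} and \ref{lem6.1}, the Main Proposition and Corollary \ref{cor3.2}, the algebras $G(S)$, $A$ and $B$ are commutative power-associative nilalgebras of nilindex $5$.

Assertion (1) now follows from Lemmas \ref{lem4.2} and \ref{lem4.3}. The algebra $A$ is the directed union of the finite dimensional subalgebras $A_X$, so (2) follows from Lemmas \ref{lem5.2} and \ref{lem5.3}. Assertion (3) follows from Lemmas \ref{lem6.2} and \ref{lem6.3}.
\ctd

\begin{thebibliography}{99}

\bibitem{Alb1} Albert, A. A.: Power-associative rings, Trans. Amer. Math. Soc. 64 (1948), 552--593.

\bibitem{Alb2} Albert, A. A.: A theory of power-associative commutative algebras, Trans. Amer. Math. Soc. 69 (1950), 503--527.

\bibitem{CHJP} Correa, I., Hentzel, I. R., Julca, P. P., Peresi, L. A.: Nilpotent linear transformations and the solvability of power-associative nilalgebras, Linear Algebra Appl. 396 (2005), 35--53.

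\bibitem{Dn} Filippov, V. T., Kharchenko, V. K., Shestakov, I. P. (eds.): {\em Dniester Notebook: Unsolved problems in the theory of rings and modules}, 4th edition, Novosibirsk, 1993.

\bibitem{GM} Gerstenhaber, M., Myung, H. C.: On commutative power-associative nilalgebras of low dimension, Proc. Amer. Math. Soc. 48 (1975), 29--32.

\bibitem{Kac} Kac, V. G.: Classification of simple $\Z$-graded Lie superalgebras and simple Jordan superalgebras, Comm. Algebra 5 (1977), no. 13, 1375--1400.

\bibitem{Kok1} Kokoris, L. A.: New results on power-associative algebras, Trans. Amer. Math. Soc. 77 (1954), 363--373.

\bibitem{Kok2} Kokoris, L. A.: Simple power-associative algebras of degree two, Ann. of Math. 64 (1956), 544--550.

\bibitem{MarZel} Mart\'inez, C., Zelmanov, E.: Simple finite-dimensional Jordan superalgebras of prime characteristic, J. Algebra 236 (2001), no. 2, 575--629.

\bibitem{Mi} Mikheev, I. M.: Simple right alternative rings, Algebra i Logika 16 (1977), no. 6.

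\bibitem{PSh} Petrogradsky, V., Shestakov, I.: On Jordan doubles of slow growth of Lie superalgebras, arXiv:1806.10485.

\bibitem{RZ} Racine, M. L., Zelmanov, E. I.: Simple Jordan superalgebras with semisimple even part, J. Algebra 270 (2003), no. 2, 374--444.

\bibitem{Sch} Schafer, R. D.: {\em An introduction to nonassociative algebras}, Academic Press, New York, 1966.

\bibitem{Sh} Shestakov, I. P.: Superalgebras and counterexamples, Siberian Math. J. 32 (1991), no. 6, 1052--1060.

\bibitem{ShZnil} Shestakov, I., Zelmanov, E.: Some examples of nil Lie algebras, J. Eur. Math. Soc. 10 (2008), no. 2, 391--398.

\bibitem{ShZ} Shestakov, I., Zelmanov, E.: Simple unital Jordan superalgebras, arXiv:2606.08354.

\bibitem{Sm} Smoktunowicz, A.: A simple nil ring exists, Comm. Algebra 30 (2002), no. 1, 27--59.

\bibitem{Sut} Suttles, D.: A counterexample to a conjecture of Albert, Notices Amer. Math. Soc. 19 (1972), A-566.

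\bibitem{Tk} Tkachev, V. G.: Minimal cubic cones via Clifford algebras, Complex Anal. Oper. Theory 4 (2010), 685--700.

\bibitem{Um} Umirbaev, U.: Polarization algebras and their relations, arXiv:1412.2365.

\bibitem{Zel} Zelmanov, E. I.: Absolute zero divisors and algebraic Jordan algebras (Russian), Sibirsk. Mat. Zh. 23 (1982), no. 6, 100--116.

\end{thebibliography}
\end{document}
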